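\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\du}{\mathrm{d}_{\mathcal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Beauville dimension formula]
{A Short Proof of the Beauville Dimension Formula for Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

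\begin{abstract}
The unmixed Beauville dimension $\du(G)$ of a finite group $G$ measures how many
curves of genus at least two are needed for a minimal, free, diagonal action of
$G$ on their product to have rigid quotient. Ruhland recently found all finite
abelian groups with $\du(G)<\infty$ and showed that they satisfy
\[
  \du(G)=\max\{\rk(G),\rk_3(G)+2\}.
\]
We give a short, self-contained proof of this theorem. One explicit formula over
$\Z/\exp(G)\Z$ produces an optimal Beauville structure on each of these groups,
for all ranks and all primes at once. In the lower bound, an induction on
hyperplanes takes the place of Jamison's covering theorem. The only
prerequisites are linear algebra and the structure theorem for finite abelian
groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let a finite group $G$ act faithfully on two compact Riemann surfaces $C_1,C_2$
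of genus at least two. If the diagonal action on $C_1\times C_2$ is free and
\[
  X=(C_1\times C_2)/G
\]
is rigid, then $X$ is called an unmixed Beauville surface. The notion is due to
Catanese \cite{Cat00}, who generalized an example from Beauville's book
\cite[Exercise~X.13(4)]{B83}. Whether a given group occurs in this way depends
only on the following data.

\begin{definition}
A \emph{generating triple} of a finite group $Q$ is a triple $S=(x,y,z)$ of
non-identity elements that generate $Q$ and satisfy $xyz=1$. It is
\emph{hyperbolic} if
\[
  \frac1{\ord(x)}+\frac1{\ord(y)}+\frac1{\ord(z)}<1.
\]
Its \emph{stabilizer set} $\Sigma_S$ is the union of all conjugates of
$\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$.
\end{definition}

The groups of unmixed Beauville surfaces are those with two hyperbolic
generating triples whose stabilizer sets share only the identity. By work of
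Catanese \cite[Lemma~3.21]{Cat00} and of Bauer, Catanese and Grunewald
\cite[Theorem~3.4]{BCG05}, the abelian ones are the groups $(\Z/n\Z)^2$ with
$n>1$ prime to $6$.

Carta and Fairbairn \cite{CF22} allowed more than two triples and did not
require hyperbolicity. In their setting $(\Z/n\Z)^2$ also occurs when $n$ is an
odd multiple of $3$, and four triples are then needed. On a product of three or
more curves, however, a group need not act faithfully on each factor, as
Frapporti and Gleissner observed \cite{FG16}. Fallucca, Gleissner and Ruhland
\cite{FGR26} therefore made the kernels part of the data. We use their notion in
the form given in \cite[Definitions~1.2 and~1.3]{Ruh26}.

\begin{definition}\label{def:structure}
Let $d\ge2$. A \emph{$d$-fold unmixed Beauville structure} on a finite group $G$
consists of normal subgroups $K_1,\dots,K_d$, with quotient maps
$\varphi_i\colon G\to Q_i:=G/K_i$, and generating triples $S_i$ of $Q_i$,
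subject to three conditions:
\begin{enumerate}[(i)]
\item \emph{hyperbolicity:} every $S_i$ is hyperbolic;
\item \emph{minimality:} $\bigcap_{j\ne i}K_j=\{1\}$ for every $i$;
\item \emph{freeness:} $\bigcap_{i=1}^d\varphi_i^{-1}(\Sigma_{S_i})=\{1\}$.
\end{enumerate}
The \emph{Beauville dimension} $\du(G)$ is the least $d$ for which $G$ has such
a structure, and is $\infty$ if there is none.
\end{definition}

The group $(\Z/n\Z)^3$ with $n>1$ has a $3$-fold structure exactly when $n$ is
prime to $6$ \cite[Proposition~5.5]{FGR26}. Ruhland then settled the case of an
arbitrary finite abelian group
\begin{equation}\label{eq:invariant}
  G\cong\Z/n_1\Z\times\dots\times\Z/n_s\Z,\qquad 1<n_s\mid\dots\mid n_1.
\end{equation}
We write such groups additively and put $n_j:=1$ for $j>s$. Thus $\exp(G)=n_1$
and $\rk(G)=s$. Let $m_{\exp}(G)$ count the indices $j\le s$ with $n_j=n_1$. For
a prime $p$, let $\rk_p(G)$ be the dimension of the $\F_p$-vector space
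$G[p]=\{g\in G\mid pg=0\}$, so that $p\mid n_j$ if and only if $j\le\rk_p(G)$.

\begin{theorem}[{Ruhland \cite[Theorem~1.4]{Ruh26}}]\label{thm:main}
A finite abelian group $G$ has finite Beauville dimension if and only if
$\exp(G)$ is odd, $\exp(G)>3$, and $m_{\exp}(G)\ge2$. For every such group,
\[
  \du(G)=\max\{\rk(G),\rk_3(G)+2\}.
\]
\end{theorem}

Our aim is a simpler proof. The one in \cite{Ruh26}, which is the only earlier
proof we know, works with one Sylow subgroup at a time. It builds linear data on
$G[p]$, lifts them, and finally merges the primes. For $p\ge5$ it quotes
Catanese's result in rank two. In higher rank it checks determinants for six
families of slopes, according to whether the rank is $3$ or larger and whether
$p=5$, $p=7$ or $p>7$. The prime $3$ has a separate construction, and its lower
bound rests on Jamison's theorem on coverings by affine subspaces \cite{Jam77}.

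We simplify both halves of the argument.
\begin{itemize}
\item \emph{One construction covers all groups.} We arrange $d$ homomorphisms
$G\to\Z/n_1\Z$ in a cycle and take neighbouring pairs as quotient maps. All
triples have slopes $0,\pm1$, except for one with slopes $0,\pm2$. Going once
around the cycle shows that an element violating freeness is killed by $1$,
$1-2$ or $1+2$. This disposes of all primes other than $3$ at once, and the same
cycle handles the elements of order $3$. No Sylow decomposition or lifting is
needed.
\item \emph{The lower bound needs only linear algebra.} The affine subspaces to
which Jamison's theorem was applied come in pairs, each pair forming a
hyperplane with a subspace removed. For coverings by such sets, the required
estimate follows from a short induction (Lemma~\ref{lem:covering}).
\end{itemize}

Several ideas are taken from \cite{Ruh26}, although everything we use is proved
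below. The reduction of the lower bounds to linear algebra in $G[p]$, and to a
covering problem when $p=3$, follows \cite[Section~3]{Ruh26}. The cyclic
pairing, the slopes $0,\pm1$ and the use of the four forms $u,v,u\pm v$ come
from the construction for $3$-groups in \cite[Proposition~4.5]{Ruh26}. A product
of slopes along a cycle also occurs in the case $p=5$ of
\cite[Proposition~4.4]{Ruh26}. What we add is the single doubled slope, a choice
of homomorphisms that serves all primes together, and the proof of
Lemma~\ref{lem:covering}.

Section~\ref{sec:geometry} summarizes the geometric meaning of
Definition~\ref{def:structure}. The necessary conditions are proved in
Section~\ref{sec:lower} and the construction is given in
Section~\ref{sec:upper}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}, and Section~\ref{sec:examples} looks at some special
cases.

\section{From curves to generating triples}\label{sec:geometry}

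This section is background only, and no proof depends on it. Details are in
\cite[Sections~2 and~3]{FGR26} and \cite[Section~2]{Ruh26}.

A generating triple $S$ of $Q$ is the monodromy of a $Q$-Galois cover
$C_S\to\PP^1$ with three branch points. The curve $C_S$ has genus at least two
exactly when $S$ is hyperbolic, and an element of $Q$ fixes a point of $C_S$
exactly when it lies in $\Sigma_S$. Given a structure as in
Definition~\ref{def:structure}, let $G$ act on $C_{S_i}$ through $\varphi_i$. By
(i) and (iii), the quotient
\[
  (C_{S_1}\times\dots\times C_{S_d})/G
\]
is a manifold of general type, and it is rigid because each cover has only three
branch points. Condition (ii) says that no element other than the identity acts
trivially on $d-1$ of the factors. Conversely, every rigid quotient of a product
of $d$ curves of genus at least two by a free diagonal action arises from a
$d$-fold structure on some finite group.

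\section{Obstructions and lower bounds}\label{sec:lower}

Throughout this section, $G$ is a finite abelian group with a $d$-fold unmixed
Beauville structure, denoted as in Definition~\ref{def:structure}. The entries
of a generating triple are non-zero, so $N:=\exp(G)>1$. For a prime $p\mid N$,
put
\[
  k:=N/p,\qquad V:=G[p],\qquad L:=kG,\qquad
  X_i:=V\cap\varphi_i^{-1}(\Sigma_{S_i}).
\]
Then $L$ is a non-zero subspace of $V$, and freeness gives
\begin{equation}\label{eq:free}
  X_1\cap\dots\cap X_d=\{0\}.
\end{equation}
Each $Q_i$ is generated by two elements, so $\dim Q_i[p]\le2$. We set
\[
  I:=\{i\mid\dim\varphi_i(L)=2\}.
\]
Lines and hyperplanes are always linear subspaces.

\subsection{Obstructions}

We start with the shape of the sets $X_i$.

\begin{lemma}\label{lem:shape}
Let $1\le i\le d$.
\begin{enumerate}[(a)]
\item The set $X_i$ contains a subspace $U_i$ of codimension at most one in $V$.
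If $i\notin I$, it can be chosen to contain $L$.
\item If $i\in I$, then $\varphi_i(L)=Q_i[p]\cong\F_p^2$, and
$\Sigma_{S_i}\cap Q_i[p]$ is the union of three distinct lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S_i=(x,y,z)$, so that
$\Sigma_{S_i}=\langle x\rangle\cup\langle y\rangle\cup\langle z\rangle$. Since
$x+y+z=0$, the subspace $\varphi_i(L)=kQ_i$ of $Q_i[p]$ is spanned by any two of
$kx,ky,kz$.

(a) If $p\nmid|Q_i|$, take $U_i=V$. Otherwise one of $x,y,z$ has order divisible
by $p$, so $\Sigma_{S_i}$ contains a line $\ell$ of $Q_i[p]$. If $\varphi_i(L)$
is a line, then it is spanned by one of $kx,ky,kz$, and we choose
$\ell=\varphi_i(L)$. As $\dim Q_i[p]\le2$, the subspace
$U_i:=V\cap\varphi_i^{-1}(\ell)$ has codimension at most one in $V$. It lies in
$X_i$, and it contains $L$ whenever $\dim\varphi_i(L)\le1$.

(b) Here $\varphi_i(L)=Q_i[p]$ by dimension, and $kx,ky,kz$ are pairwise
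independent. The three lines they span are the unique subgroups of order $p$ of
$\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$.
\end{proof}

\begin{proposition}\label{prop:obstructions}
The exponent $N$ is odd, $N>3$, and $m_{\exp}(G)\ge2$.
\end{proposition}

\begin{proof}
Let $p\mid N$. By \eqref{eq:free} there is an $i$ with $L\not\subseteq X_i$, and
$i\in I$ by Lemma~\ref{lem:shape}(a). Hence $\dim L\ge2$. Moreover, the three
lines of Lemma~\ref{lem:shape}(b) do not exhaust $\F_p^2$, so $p\ne2$. Thus $N$
is odd.

If $n_2\ne n_1$, take $p\mid n_1/n_2$. Then $k$ kills every factor in
\eqref{eq:invariant} except the first, so $\dim L=1$, a contradiction. Finally,
if $N=3$, then all entries of $S_1$ have order $3$, and $S_1$ is not hyperbolic.
\end{proof}

\subsection{A covering lemma}

The next lemma accounts for the summand $2$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:covering}
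Let $W$ be an $\F_3$-vector space of dimension $n\ge1$. For $1\le i\le m$, let
$B_i\subset A_i$ be subspaces of $W$ of codimension two and one, respectively.
If the sets $A_i\setminus B_i$ cover $W\setminus\{0\}$, then $m\ge n+2$.
\end{lemma}

\begin{proof}
We use induction on $n$. The hypothesis forces $m\ge1$ and hence $n\ge2$, so the
case $n=1$ is vacuous.

Suppose first that some hyperplane $H$ contains one of the $B_i$ but is none of
$A_1,\dots,A_m$. Every $A_i\cap H$ then has codimension one in $H$. If
$B_i\subseteq H$, it follows that $A_i\cap H=B_i$, so $A_i\setminus B_i$ misses
$H$. Discard these indices; there is at least one. For each remaining index,
$B_i\cap H$ has codimension two in $H$. The remaining pairs
$B_i\cap H\subset A_i\cap H$ therefore satisfy the hypothesis in $H$, and
induction gives $m-1\ge(n-1)+2$.

Otherwise, every hyperplane containing one of the $B_i$ is among
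$A_1,\dots,A_m$. Each $B_i$ is the intersection of the hyperplanes containing
it, and each non-zero vector lies outside some $B_i$. Hence
\[
  A_1\cap\dots\cap A_m\subseteq B_1\cap\dots\cap B_m=\{0\}.
\]
Since $W/B_1\cong\F_3^2$ has four lines, four of the $A_i$ contain $B_1$. Their
intersection has dimension $n-2$. Each of the other $m-4$ hyperplanes lowers the
dimension by at most one, so $m-4\ge n-2$.
\end{proof}

\begin{remark}
Each $A_i\setminus B_i$ consists of two cosets of $B_i$. The statement of
Lemma~\ref{lem:covering} is therefore a special case of
\cite[Theorem~2]{Jam77}, and this is how the estimate is obtained in
\cite{Ruh26}. The proof above makes that theorem unnecessary.
\end{remark}

\subsection{Bounds on the dimension}

\begin{proposition}\label{prop:lower}
We have $d\ge\rk(G)$ and $d\ge\rk_3(G)+2$.
\end{proposition}

\begin{proof}
Let $p\mid N$ and choose the $U_i$ as in Lemma~\ref{lem:shape}(a), with
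$L\subseteq U_i$ for $i\notin I$. They intersect in $\{0\}$ by \eqref{eq:free},
so $d\ge\dim V=\rk_p(G)$. Taking $p\mid n_s$ gives $d\ge\rk(G)$.

If $3\nmid N$, the second inequality just says $d\ge2$. Otherwise take $p=3$ and
put $W:=V\cap\bigcap_{i\notin I}U_i$. Then
\[
  \{0\}\ne L\subseteq W,\qquad \dim W\ge\rk_3(G)-(d-|I|).
\]
Let $i\in I$. By Lemma~\ref{lem:shape}(b), $\varphi_i$ maps $W$ onto
$Q_i[3]\cong\F_3^2$, and $\Sigma_{S_i}\cap Q_i[3]$ is the union of three of the
four lines of this plane. Let $A_i$ be the preimage in $W$ of the fourth line,
and let $B_i:=W\cap K_i$. These subspaces have codimension one and two in $W$,
and $W\setminus X_i=A_i\setminus B_i$.

For $i\notin I$ we have $W\subseteq X_i$. So by \eqref{eq:free} the sets
$A_i\setminus B_i$ with $i\in I$ cover $W\setminus\{0\}$, and
Lemma~\ref{lem:covering} yields
\[
  |I|\ge\dim W+2\ge\rk_3(G)-d+|I|+2. \qedhere
\]
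\end{proof}

\section{One explicit construction for all groups}\label{sec:upper}

Now let $G$ be a finite abelian group of odd exponent $N$ with
$m_{\exp}(G)\ge2$, and fix an integer
\[
  d\ge\max\{\rk(G),\rk_3(G)+2\}.
\]
Put $R:=\Z/N\Z$, and note that $2$ is a unit of $R$.

\subsection{A cycle of homomorphisms}

Since $d\ge s$ and every $n_j$ divides $N$, we may identify
\[
  G=\{(g_1,\dots,g_d)\in R^d\mid n_jg_j=0\text{ for all }j\}.
\]
The coordinates $g_1,g_2$ are unrestricted, because $n_1=n_2=N$. Define
homomorphisms $\chi_i\colon G\to R$ by
\begin{equation}\label{eq:chi}
  \chi_1(g):=g_1,\qquad \chi_2(g):=g_2,\qquad
  \chi_i(g):=g_1+(-1)^ig_2+g_i\quad(3\le i\le d).
\end{equation}
Their indices are read modulo $d$, so that $\chi_{d+1}=\chi_1$.

\begin{lemma}\label{lem:cycle}
The homomorphisms \eqref{eq:chi} have the following properties.
\begin{enumerate}[(a)]
\item Each map $(\chi_i,\chi_{i+1})\colon G\to R^2$ is surjective.
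\item If $\chi_i(g)=0$ for all $i$, then $g=0$.
\item If $3g=0$, then $\chi_i(g)=0$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the subgroup $R^2\times\{0\}$ of $G$, each $\chi_i$ is one of the forms
$g_1$, $g_2$, $g_1-g_2$, $g_1+g_2$, and $\chi_i,\chi_{i+1}$ are different ones.
Any two of these four forms have determinant $\pm1$ or $\pm2$, which is a unit.

(b) The first two equations give $g_1=g_2=0$, and the $i$-th then gives $g_i=0$.

(c) We may assume $g\ne0$. Then $3$ divides $n_1=n_2$, so
$2\le\rk_3(G)\le d-2$. Hence $d\ge4$, and $n_{d-1}$ and $n_d$ are prime to $3$,
which forces $g_{d-1}=g_d=0$. The values of
$\chi_1,\chi_2,\chi_{d-1},\chi_d$ at $g$ are therefore $g_1$, $g_2$ and
$g_1\pm g_2$. One of them is zero, because two non-zero elements of
$R[3]\cong\Z/3\Z$ agree up to sign.
\end{proof}

\subsection{The triples}

For $c\in\{1,2\}$, consider the triple
\[
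  T_c:=\bigl((1,c),\,(1,-c),\,(-2,0)\bigr)
\]
in $R^2$. Its entries sum to zero and have order $N$, and the first two have the
unit $-2c$ as determinant. So $T_c$ is a generating triple of $R^2$. Moreover,
\begin{equation}\label{eq:slopes}
  (a,b)\in\Sigma_{T_c}\quad\Longrightarrow\quad
  b=\mu a\ \text{ for some integer }\mu\in\{0,c,-c\}.
\end{equation}

\begin{proposition}\label{prop:upper}
If $N>3$, then the maps $\varphi_i:=(\chi_i,\chi_{i+1})$, for $1\le i\le d$, and
the triples
\[
  S_1=\dots=S_{d-1}:=T_1,\qquad S_d:=T_2
\]
define a $d$-fold unmixed Beauville structure on $G$.
\end{proposition}

\begin{proof}
Put $K_i:=\ker\varphi_i$ and identify $G/K_i$ with $R^2$ by
Lemma~\ref{lem:cycle}(a). The triples are hyperbolic since $3/N<1$.

\smallskip
\emph{Minimality.}
Each $\chi_j$ is a component of both $\varphi_{j-1}$ and $\varphi_j$. An element
lying in all but one of the kernels is thus killed by every $\chi_j$, and is
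zero by Lemma~\ref{lem:cycle}(b).

\smallskip
\emph{Freeness.}
Suppose that $\varphi_i(g)\in\Sigma_{S_i}$ for all $i$. By \eqref{eq:slopes},
there are integers $\mu_1,\dots,\mu_{d-1}\in\{0,\pm1\}$ and $\mu_d\in\{0,\pm2\}$
with
\begin{equation}\label{eq:step}
  \chi_{i+1}(g)=\mu_i\,\chi_i(g)\qquad(1\le i\le d).
\end{equation}
Let $\mu:=\mu_1\cdots\mu_d\in\{0,\pm2\}$. Following \eqref{eq:step} once around
the cycle gives $(1-\mu)\chi_i(g)=0$ for every $i$, and so $(1-\mu)g=0$ by
Lemma~\ref{lem:cycle}(b). As $1-\mu\in\{1,-1,3\}$, we obtain $3g=0$. By
Lemma~\ref{lem:cycle}(c), one of the $\chi_i(g)$ vanishes. By \eqref{eq:step}
they all do, and hence $g=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D:=\max\{\rk(G),\rk_3(G)+2\}$. If $\du(G)<\infty$, then $G$ satisfies the
three stated conditions by Proposition~\ref{prop:obstructions}, and
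$\du(G)\ge D$ by Proposition~\ref{prop:lower}. If $G$ satisfies the three
conditions, then Proposition~\ref{prop:upper} with $d=D$ gives $\du(G)\le D$.
\end{proof}

\section{Boundary cases and an example}\label{sec:examples}

\subsection{Surfaces}

The classification of abelian Beauville surface groups was not used above, so
the argument reproves it. Indeed, by Theorem~\ref{thm:main}, $\du(G)=2$ holds
exactly when $G\cong(\Z/N\Z)^2$ with $N>1$ prime to $6$. In this case
$\varphi_1$ is the identity and $\varphi_2$ swaps the coordinates. The
construction gives the two triples
\[
  \bigl((1,1),(1,-1),(-2,0)\bigr)\qquad\text{and}\qquad
  \bigl((2,1),(-2,1),(0,-2)\bigr)
\]
in $G$.

\subsection{Exponent three}

Section~\ref{sec:lower} uses hyperbolicity only to exclude $N=3$, and
Section~\ref{sec:upper} uses $N>3$ only to obtain hyperbolicity. So if condition
(i) is removed from Definition~\ref{def:structure}, the least possible $d$ for
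$(\Z/3\Z)^n$ with $n\ge2$ is $n+2$. This agrees with \cite{CF22} for $n=2$ and
with \cite{Ruh26} in general.

\subsection{A group with two primes}

Let $G=(\Z/15\Z)^2\times(\Z/5\Z)^2$, for which $\du(G)=4$. With $R=\Z/15\Z$ we
have $G=R\times R\times3R\times3R$, and the cycle \eqref{eq:chi} reads
\[
  g_1,\qquad g_2,\qquad g_1-g_2+g_3,\qquad g_1+g_2+g_4.
\]
On $G[5]$ these four maps form a system of coordinates. On $G[3]$ the terms
$g_3,g_4$ vanish, and the kernels of the four maps are the four lines of
$\F_3^2$. The last two homomorphisms thus play a different role at each prime,
which is why the primes never have to be separated.

\section*{Declaration of generative AI use}

This text, including its proofs, was produced by the AI model Claude.

\end{document}
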